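\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\Aff}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\calA}{\mathscr A}
\newcommand{\calE}{\mathscr E}
\newcommand{\calH}{\mathscr H}
\newcommand{\calP}{\mathscr P}
\newcommand{\calS}{\mathscr S}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Polynomial Compositions with Unbounded Input Degree]
{Linear Independence of Polynomial Compositions with Unbounded Input Degree}
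\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J70, 11B37, 12E05, 68T07}
\keywords{Linear independence, jets, linear recurrences, identifiability, neural networks}

\begin{document}

\begin{abstract}
We show that a single Zariski open set of polynomials of degree
\(O(k^2\log^2k)\) sends any \(k\) distinct nonconstant real polynomials,
of arbitrary degrees, to linearly independent ones. The same holds over
finitely generated fields and \(p\)-adic fields, with a constant depending
on the field. Over any field of characteristic zero, degree
\(O(k^2\log^3k)\) suffices for inputs of equal degree. This gives the strong
conjecture of Kohn, Marchetti, Massarenti and Mella with a nearly quadratic
threshold in these cases. As a consequence, one open set of activations
makes neural networks of bounded width identifiable at every depth.
\end{abstract}

\maketitle

\section{Introduction}

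We study linear relations among the compositions
\(\sigma(p_1),\ldots,\sigma(p_k)\) of a general polynomial \(\sigma\) with
distinct nonconstant polynomials \(p_i\). Kohn, Marchetti, Massarenti and
Mella conjecture that, once \(\deg\sigma\) is large in terms of \(k\), one
Zariski open set of \(\sigma\) admits no such relation, whatever the degrees
of the inputs \cite[Conjecture 1.2]{KMMM}. They prove this for \(k=2\). They
also treat inputs of degree at most \(M\), with a threshold depending on
\(M\). The model for the conjecture is the theorem of Newman and Slater,
by which the \(r\)-th powers of \(k\) pairwise nonproportional polynomials are
independent for \(r>k(k-2)\) \cite{NS}.

Chang and Hendi obtained the threshold \(A_k=(5k^2-9k+8)/2\), which does not
involve \(M\) \cite[Theorem 1.1]{CH}. Their open set still depends on \(M\),
and they note that their proof leaves room for the exceptional sets to have a
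dense union. We construct one open set for all input degrees. Over the real
numbers, the threshold exceeds \(A_k\) by a factor \(O(\log^2k)\).

\subsection*{Main results}
All fields have characteristic zero. Put
\[
 \calA_r=\Spec\QQ[a_0,\ldots,a_r],\qquad
 \sigma_a(z)=\sum_{j=0}^r a_jz^j,\qquad
 \ell=\lceil\log r\rceil,
\]
where \(\log\) is the natural logarithm. We say that \(\sigma\)
\emph{separates} a tuple \((p_i)\) if the constant \(1\) and the compositions
\(\sigma(p_i)\) are linearly independent.

\begin{Theorem}\label{thm:main}
For \(k\ge2\) and \(r\ge400k^2\ell^2\) there is a nonempty \(\QQ\)-defined
Zariski open set \(U_{k,r}\subset\calA_r\), given by conditions on
\(a_1,\ldots,a_r\) only, with the following property. Let \(K\) be a field,
and let
\begin{enumerate}
\item \(g=2\), if \(K\) embeds in \(\RR\);
\item \(g=g(F)\), an integer depending only on \(F\), if \(K\) embeds in a
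finite extension \(F\) of \(\QQ_p\);
\item \(g=k\), if \(K\) is arbitrary.
\end{enumerate}
If \(r\ge400\,g\,k^2\ell^2\), then every \(\sigma\in U_{k,r}(K)\) separates
every tuple of at most \(k\) pairwise distinct nonconstant polynomials over
\(K\), of any degrees and in any number of variables.
\end{Theorem}

The hypothesis holds for all \(r\ge Cgk^2\log^2(gk)\), with \(C\) an absolute
constant. Case (2) includes every finitely generated field, because
\(\QQ_p\) has infinite transcendence degree. Since \(a_0\) is unrestricted,
\(U_{k,r}\) meets the hyperplane \(a_0=0\), so the origin-passing conjecture
\cite[Conjecture 3.1]{KMMM} is covered as well.

Case (3) loses a factor \(k\). The loss comes from zeros of linear
recurrences, as when the leading coefficients of the inputs are roots of
unity. We can avoid it over every field when the inputs have equal degree.

\begin{Theorem}\label{thm:equal}
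For \(k\ge2\) and \(r\ge3\cdot10^5\,k^2\ell^3\) there is a nonempty
\(\QQ\)-defined Zariski open set \(U'_{k,r}\subset\calA_r\), given by
conditions on \(a_1,\ldots,a_r\) only, with the following property. Over any
field \(K\), every \(\sigma\in U'_{k,r}(K)\) separates every tuple of at most
\(k\) pairwise distinct polynomials of the same positive degree, whatever
that degree and the number of variables.
\end{Theorem}

For equal degrees \(M\), the result of \cite[Theorem 2.3]{KMMM} requires
\(r\ge k^2(M+2)-1\). If the open set is allowed to depend on \(M\), then
\(A_k\) remains smaller than our thresholds, and \cite{CH} also treats
rational inputs. We do not claim that our thresholds are optimal; see
Remark~\ref{rem:limits}.

Here is the plan of the proof of Theorem~\ref{thm:main}. A count of monomials
gives an auxiliary polynomial \(P\) of degree at most \(L\), which vanishes to
order \(N\) on the \(N\)-jets of relations. Here \(N\) is of order \(k\ell\)
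and \(L/N\) is of order \(k\ell\). The open set is the locus where \(P\) does
not specialize to zero. Given a relation with inputs of maximal degree \(D\),
we solve its linearized equation by Euclidean division by the moments
\(\sum_i\lambda_ip_i^j\). The degrees of the moments are dense enough for the
quotients to have degree \(O(gND)\). Evaluating the lowest form of \(P\) on
these solutions gives
\[
 N\cdot rD\le L\cdot O(gND),
\]
and hence \(r=O(gk^2\ell^2)\).

The strategy of combining jet differentials \cite{GG} with tangent fields on a
universal family is due to Siu \cite{Siu}, after Clemens and Voisin
\cite{Voi}. Tangent fields with controlled poles are also the tool of
\cite{CH}. Our count of monomials is a discrete form of the averaging over
jet orders in \cite{Dem}. Bounding an exceptional family by means of finite
jets is the stated strategy of the recent preprint \cite{Kob}, and this
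suggested the elementary form of our argument. The recurrence satisfied by
the leading coefficients of the moments comes from
\cite[Lemmas 2.2 and 2.4]{KMMM}. The proofs below use no result of these
papers.

For a field \(K\), put \(K_\infty=K((1/t))\), with its usual degree
function. The degree of a vector or a matrix is the largest degree of its
entries. For a finite-dimensional subspace \(\calS\subset K[t]\), let
\(\Gamma(\calS)\) be the set of degrees of its nonzero elements. It has
\(\dim\calS\) elements.

\subsection*{Application to identifiability of PNNs}
For real matrices \(W=(W_1,\ldots,W_m)\) of compatible sizes, consider the
polynomial neural network
\[
 f_W=W_m\circ\sigma\circ\cdots\circ\sigma\circ W_1 .
\]
Following \cite{KMMM}, call \(W\) a \emph{subnetwork} if some hidden neuron
has zero incoming row or zero outgoing column, or if two neurons of one
hidden layer have the same incoming row. Call \(W\) \emph{identifiable} if
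all weights of the same sizes with the same function arise from \(W\) by
permuting hidden neurons. In \cite{CH} the open set of activations comes from
a bound on the input degrees, which grows with the depth. Ours does not.

\begin{Theorem}\label{thm:networks}
Let \(w\ge1\) and \(r\ge3200w^2\ell^2\), and let \(\sigma\in U_{2w,r}(\RR)\)
satisfy \(\sigma(0)=0\). In every architecture with hidden widths at most
\(w\), of any depth, the weights \(W\) are identifiable if and only if \(W\)
is not a subnetwork.
\end{Theorem}

\section{The Auxiliary Polynomial}

Fix \(n,N\ge1\), and take variables \(\xi_{il}\) and \(\eta_l\), where
\(1\le i\le n\) and \(1\le l\le N\). Both \(\xi_{il}\) and \(\eta_l\) have
weight \(l\). We write \(\xi_i(s)=\sum_l\xi_{il}s^l\).

\begin{Lemma}\label{lem:auxiliary}
Let \(A\) be an integral domain and let
\(f_1,\ldots,f_N\in A[x_1,\ldots,x_h][\xi]\). Assume that \(f_l\) is
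homogeneous of weight \(l\) in \(\xi\) and has degree at most \(B\) in \(x\).
Let \(L\) be an integer with
\begin{equation}\label{eq:count}
 L\ge24(n+1)N(1+\log N),\qquad e^N>2(BL+1)^h .
\end{equation}
Then there is a nonzero \(P\in A[\xi,\eta]\) of total degree at most \(L\)
such that
\begin{equation}\label{eq:membership}
 P\in(\eta_1-f_1,\ldots,\eta_N-f_N)^N\subset A[x,\xi,\eta].
\end{equation}
\end{Lemma}

Note that \(P\) does not involve the variables \(x\).

\begin{proof}
Among the monomials of weight \(w\) in \((\xi,\eta)\), let \(u_w\) count
those of total degree at most \(L\), and let \(v_w\) count those of degree
less than \(N\) in \(\eta\). Suppose that \(P\) has weight \(w\) and degree
at most \(L\). Then \(P(\xi,f+\eta)\) has weight \(w\), and has degree at most
\(BL\) in \(x\). Condition \eqref{eq:membership} says that it has no term of
degree less than \(N\) in \(\eta\). This amounts to at most \((BL+1)^hv_w\)
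homogeneous linear equations in the \(u_w\) coefficients of \(P\). It
suffices to find \(w\) with \(u_w>(BL+1)^hv_w\).

Put \(q=\exp(-1/(12N))\), and choose a monomial at random, with probability
proportional to \(q\) raised to its weight. Its exponents are independent
geometric variables. The exponent \(\alpha\) of a variable of weight \(l\)
satisfies
\[
 \mathbb E\,\alpha=\frac{q^l}{1-q^l}\le\frac{12N}{l},\qquad
 \mathbb E\,e^{-\alpha}=\frac{1-q^l}{1-q^l/e}
   \le\frac1{12(1-1/e)}<e^{-2}.
\]
The mean total degree is therefore at most \(L/2\). By Markov's inequality,
the total degree is at most \(L\) with probability at least \(1/2\), and the
degree in \(\eta\) is less than \(N\) with probability at most
\(e^Ne^{-2N}\). Hence \eqref{eq:count} gives
\[
 \sum_wu_wq^w>(BL+1)^h\sum_wv_wq^w,
\]
and some \(w\) has the required property.
\end{proof}

\section{The Linearized Equation}\label{sec:linearized}

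Let \(K\) be algebraically closed, let \(Z\) be a smooth affine
\(K\)-variety, and let \(b\in Z(K)\). Suppose that \(f=(f_l)\) and \(P\) have
coefficients in \(\OO(Z)\), that \(\deg P\le L\), and that
\eqref{eq:membership} holds. Assume that we are given
\(x^*\in K(t)^h\) and \(\xi^*\in K[t]^{nN}\) with
\begin{equation}\label{eq:point}
 P(b;\xi,\eta)\ne0\ \text{ in }K[\xi,\eta],\qquad
 f(b;x^*,\xi^*)=0,\qquad \deg\xi^*\le H .
\end{equation}
Put \(\calE=T_bZ\oplus K^{nN}\oplus K^N\). Keeping \(x=x^*\) fixed, the
differential of \(\eta-f\) at \((b,\xi^*,0)\) is a linear map
\[
 \Theta:\calE\otimes_KK_\infty\longrightarrow K_\infty^N .
\]

\begin{Definition}
Let \(R,c\ge0\) be integers. We say that \(\Theta\) admits
\emph{\((R,c)\)-division} if \(\deg\Theta\le R\) and every
\(\theta\in K_\infty^N\) of degree at most \(R\) can be written
\[
 \theta=\Theta w+\theta',\qquad
 w\in\calE\otimes K[t],\quad\deg w\le c,\quad\deg\theta'<0 .
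\]
\end{Definition}

\begin{Proposition}\label{prop:inequality}
If \(\Theta\) admits \((R,c)\)-division, then \(NR\le L(H+c+1)\).
\end{Proposition}

\begin{proof}
Expand \(P\) at \((b,\xi^*,0)\), using local parameters on \(Z\). The
coefficients of this series are polynomials in \(t\) of degree at most
\(LH\). Let \(\Psi\) be its nonzero homogeneous part of lowest degree, a form
on \(\calE\). It has degree at most \(L\), because \(P(b;\xi,\eta)\) is a
nonzero polynomial of degree at most \(L\). Over \(K(t)\), the functions
\(\eta_l-f_l\) belong to a system of local parameters at \((b,\xi^*,0)\), and
their linear parts are the components of \(\Theta\). By
\eqref{eq:membership}, the form \(\Psi\) vanishes to order at least \(N\)
along \(\ker\Theta\).

Choose \(t_0\in K\) and \(v_0\in\calE\) with \(\Psi|_{t=t_0}(v_0)\ne0\). Write
\((t-t_0)^{-1}\Theta v_0=\Theta w+\theta'\) by division, and put
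\(v=v_0-(t-t_0)w\). Then
\[
 \deg v\le c+1,\qquad\deg\Theta v\le0,\qquad v(t_0)=v_0 .
\]
In particular \(\Psi(v)\) is a nonzero polynomial in \(t\).

Divide \(t^R\Theta v\), multiply the remainder by \(t\), divide again, and
continue. This gives
\(t^R\Theta v=\Theta(w_0+t^{-1}w_1+\cdots)\) with \(\deg w_i\le c\). So there
is \(w'\in\calE\otimes K_\infty\) with \(\deg w'\le c-R\) and
\(v-w'\in\ker\Theta\). In the expansion of \(\Psi((v-w')+w')\), only terms of
degree at least \(N\) in \(w'\) survive. Therefore
\[
 0\le\deg\Psi(v)\le LH+L(c+1)-NR . \qedhere
\]
\end{proof}

We identify \(\theta\in K_\infty^N\) with \(\sum_{l=1}^N\theta_ls^l\), and
compute modulo \(s^{N+1}\). The \(\eta\)-directions show that
\(\Theta(\calE)\) contains \(s,\ldots,s^N\).

\begin{Lemma}\label{lem:division}
Assume \(\deg\Theta\le R\) and \(c\ge N\). Let \(\calS\subset K[t]\) be a
finite-dimensional subspace and \(Y\) a set of nonnegative integers. Suppose
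that \(\Theta(\calE)\) contains
\[
 S(t+s)-S(t)\quad(S\in\calS),\qquad
 t^ys^l\quad(y\in Y,\ 1\le l\le N).
\]
Suppose also that, for each integer \(m\) with \(c<m\le R+N\), the interval
\((m-c,m-N]\) contains either \(N\) elements of \(\Gamma(\calS)\) or an
element of \(Y\). Then \(\Theta\) admits \((R,c)\)-division.
\end{Lemma}

\begin{proof}
Put the negative powers of \(t\) into the remainder. What is left of
\(\theta\) is a polynomial in \(t,s\) of total degree \(m\le R+N\). We lower
\(m\) by induction. If \(m\le c\), the \(\eta\)-directions finish the
division. Otherwise we must cancel a combination of the monomials
\(t^{m-l}s^l\), \(1\le l\le N\).

If the interval contains \(y\in Y\), use the products
\(t^{m-l-y}\cdot t^ys^l\). If it contains distinct degrees \(d_1,\ldots,d_N\)
of elements \(S^{(i)}\in\calS\), use
\(t^{m-d_i}(S^{(i)}(t+s)-S^{(i)}(t))\). Up to a nonzero scalar, the part of
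total degree \(m\) of this product is \(\sum_l\binom{d_i}lt^{m-l}s^l\). Since
\(\binom dl/d\) is a polynomial of degree \(l-1\) in \(d\), and the \(d_i\)
are distinct and positive, the matrix \(\bigl(\binom{d_i}l\bigr)\) is
invertible. In both cases the multipliers are polynomials of degree at most
\(c\).
\end{proof}

\section{Degrees of the Moments}

\begin{Definition}
A set \(\Lambda\subset K^\times\) has \emph{gap index at most \(g\)} if the
following holds. Let \((u_j)_{j\ge0}\) be a nonzero sequence in an extension
of \(K\), satisfying a linear recurrence of order \(\kappa\) whose
characteristic roots lie in \(\Lambda\). Then every interval \(I\) of
nonnegative integers contains at least \(|I|/g-\kappa\) indices with
\(u_j\ne0\).
\end{Definition}

It is enough to test sequences with values in \(\QQ(\Lambda)\). Indeed, we
may apply a \(\QQ(\Lambda)\)-linear functional which does not kill the
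sequence. The next lemma is of a classical kind; for zeros of \(p\)-adic
exponential polynomials compare \cite{Rob}.

\begin{Lemma}\label{lem:gap}
The set \(\RR^\times\) has gap index at most \(2\). If \(F/\QQ_p\) is finite,
then \(F^\times\) has gap index at most some integer \(g(F)\). A set with at
most \(g\) elements has gap index at most \(g\).
\end{Lemma}

\begin{proof}
In the real case, the even or the odd subsequence is a nonzero exponential
polynomial of order at most \(\kappa\) with positive bases. By Rolle's
theorem it has at most \(\kappa-1\) zeros. This leaves at least
\((|I|-1)/2-\kappa+1\) nonzero terms.

For a finite set, write \(u_j=\sum_{i=1}^{g'}\alpha_i^jq_i(j)\), with
\(g'\le g\), distinct \(\alpha_i\) and nonzero polynomials \(q_i\). The
determinant of \((\alpha_i^lq_i(j+l))_{0\le l<g',\,i\le g'}\) is a nonzero
polynomial in \(j\) of degree \(\sum\deg q_i<\kappa\), by Vandermonde. It
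vanishes whenever \(u_j=\cdots=u_{j+g'-1}=0\). So all but \(\kappa-1\) of the
\(\lfloor|I|/g'\rfloor\) consecutive blocks of length \(g'\) in \(I\) contain
a nonzero term.

Now let \(F/\QQ_p\) be finite, with valuation \(v\) normalized by \(v(p)=1\).
First suppose that all characteristic roots lie in \(1+p^2\OO_F\), and put
\(\beta=\min_jv(u_j)\). We claim that, for every interval \(I\),
\begin{equation}\label{eq:padic}
 \#\{j\in I: v(u_j)\le\beta+4\kappa\}\ge|I|/2-2\kappa .
\end{equation}
Scale so that \(\beta=0\), and let \(\nabla\) be the forward difference. The
recurrence gives \(v(\nabla^lu_0)\ge2(l-\kappa+1)\) by induction on \(l\),
while \(v(l!)\le l\). Hence \(u(x)=\sum_l\nabla^lu_0\binom xl\) is a power
series converging on the unit disc and interpolating the sequence. Its
coefficients of degree at least \(2\kappa\) have positive valuation. Some
coefficient has valuation at most zero, since \(\beta=0\). By Weierstrass
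preparation there are at most \(2\kappa\) integral elements \(\rho_i\),
algebraic over \(F\), such that
\[
 v(u_j)\le\sum_iv(j-\rho_i).
\]
For each \(i\), remove from \(I\) an index \(j_i\) maximizing
\(v(j-\rho_i)\). The other indices satisfy \(v(j-\rho_i)\le v(j-j_i)\), and
\(\sum_{j\in I,\,j\ne j_i}v(j-j_i)\le|I|\). The sum of \(v(u_j)\) over the
remaining indices is thus at most \(2\kappa|I|\). At most \(|I|/2\) of its
terms exceed \(4\kappa\), which proves \eqref{eq:padic}.

In general, choose \(h=h(F)\) such that every \(h\)-th power in \(F^\times\)
lies in \(p^{\mathbb Z}(1+p^2\OO_F)\). On some residue class modulo \(h\), the
sequence becomes a nonempty sum \(\sum_\nu p^{\nu j}u^{(\nu)}_j\). Here each
\(u^{(\nu)}\) is a nonzero sequence of the kind just considered, of order
\(\kappa_\nu\) and least valuation \(\beta_\nu\), and
\(\sum\kappa_\nu\le\kappa\). The interval \(I\) becomes an interval of at
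least \(|I|/h-1\) indices. Cut it into intervals \(I_\nu\) on which the line
\(\nu j+\beta_\nu\) is lowest, and delete \(4\kappa_\nu+1\) indices at each
end of \(I_\nu\). On what remains, every other line is higher by more than
\(4\kappa_\nu\), since the slopes are distinct integers. By
\eqref{eq:padic}, the term indexed by \(\nu\) strictly dominates the sum for
at least \(|I_\nu|/2-7\kappa_\nu\) indices. In total there are at least
\(|I|/(2h)-8\kappa\) nonzero terms. Their number is nonnegative, so we may
divide this bound by \(8\) and take \(g(F)=16h\).
\end{proof}

Let \(p_i\in K[t]\) be at most \(k\) pairwise distinct nonconstant
polynomials, of maximal degree \(D\), and let \(\lambda_i\in K^\times\). Put
\begin{equation}\label{eq:moments}
 S_j=\sum_i\lambda_ip_i^j,\qquad \calS=\Span_K\{S_1,\ldots,S_r\}.
\end{equation}

\begin{Lemma}\label{lem:degrees}
Suppose that, for each \(d\), the leading coefficients of the inputs of
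degree \(d\) form a set of gap index at most \(g\). Assume
\(W:=g(N+2k)\le r\). Then, for \((W+k)D\le y\le rD\), the interval
\((y-(W+k)D,\,y]\) contains at least \(N\) elements of \(\Gamma(\calS)\).
\end{Lemma}

\begin{proof}
Let \(k_d\) be the number of inputs of degree \(d\). For \(k_d>0\), write
\[
 \sum_{\deg p_i=d}\lambda_ip_i^j=t^{jd}\sum_{\nu\ge0}u_{d,\nu}(j)\,t^{-\nu}.
\]
By Vandermonde, the left side is a nonzero polynomial for some \(j<k_d\). So
there is a least \(\nu=\nu_d\) for which the sequence \(u_{d,\nu}\) is
nonzero, and \(\nu_d\le(k_d-1)d\). The series
\(\sum_\nu u_{d,\nu}(j)t^{-\nu}\) satisfy a recurrence in \(j\) with
characteristic roots \(t^{-d}p_i\). Taking its coefficient of \(t^{-\nu_d}\)
shows that \(u_{d,\nu_d}\) satisfies a recurrence of order \(k_d\), whose
roots are the leading coefficients of these \(p_i\).

Put \(\psi(j)=\max_d(jd-\nu_d)\). Then
\[
 1\le\psi(j+1)-\psi(j)\le D,\qquad jD-(k-1)D\le\psi(j)\le jD .
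\]
Call \(j\) \emph{good} if the maximum is attained by a single \(d\) and
\(u_{d,\nu_d}(j)\ne0\). For good \(j\) we have \(\deg S_j=\psi(j)\). The
indices at which a given \(d\) is the only maximizer form an interval, and at
most \(k-1\) indices lie in none of these intervals. Hence any \(W\)
consecutive indices include at least
\[
 \frac{W-(k-1)}g-\sum_dk_d\ge N
\]
good ones.

Let \(j_1\le r\) be the largest index with \(\psi(j_1)\le y\). Since
\(\psi(W)\le WD\le y\), we have \(j_1\ge W\). Moreover
\(\psi(j_1)>y-kD\), whether \(j_1<r\) or \(j_1=r\). The good indices in
\((j_1-W,j_1]\) give \(N\) distinct degrees in the stated interval.
\end{proof}

\section{Inputs of Equal Degree}\label{sec:equal}

In this section \(K=\CC\) and \(r\ge3\cdot10^5k^2\ell^3\). We keep the
notation \eqref{eq:moments}, with exactly \(k\) inputs, all of degree \(D\).
The set \(\Gamma(\calS)\) may now be sparse. We show that in this case the
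inputs lie on a variety of small dimension, so that fewer jet variables are
needed.

Write \(\prod_i(z-x_i)=z^k+\sum_{l<k}T_l(x)z^l\), and put
\(T^*=(T_l(p))_{l<k}\in\CC[t]^k\). Thus \(\deg T^*\le kD\). A \emph{window} is
an interval \(((j-14k)D,jD]\), where \(j\) is an integer and
\(14k\le j\le r\). Let \(\rho\) be the minimum of \(k\) and of the numbers of
elements of \(\Gamma(\calS)\) in the windows.

\begin{Lemma}\label{lem:relations}
We have \(\rho\ge1\). Suppose that \(\nu:=2\rho\ell\le k\). There is a finite
set \(\mathscr F\subset\QQ[\Xi][T_0,\ldots,T_{k-1}]\), depending only on
\(k,r,\rho\), with the following property. Here \(\Xi\) denotes \(2k\rho\)
variables, and the members of \(\mathscr F\) have degree at most \(8k\) in
\(T\). For some value \(\Xi^*\in\CC^{2k\rho}\), more than \(k-\nu\) members of
\(\mathscr F\) vanish at \((\Xi^*,T^*)\) and have gradients in \(T\) that are
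linearly independent over \(\CC(t)\) there.
\end{Lemma}

\begin{proof}
We may assume \(\rho<k\). Choose a window with exactly \(\rho\) degrees,
realized by \(Y_1,\ldots,Y_\rho\in\calS\). Let \(jD\) be its right endpoint
and put \(j_0=j-2k+1\). There are constants \(\Xi^*_{lb}\) such that
\begin{equation}\label{eq:approximation}
 \deg\Bigl(S_{j_0+l}-\sum_{b=1}^\rho\Xi^*_{lb}Y_b\Bigr)\le(j-14k)D,
 \qquad0\le l<2k .
\end{equation}
The vector \(T^*\) solves the Hankel system
\[
 \sum_{l<k}S_{j_0+l+l'}\,T_l=-S_{j_0+k+l'},\qquad0\le l'<k .
\]
Its matrix is \(\calH=V^{\mathsf T}\operatorname{diag}(\lambda_ip_i^{j_0})V\),
where \(V=(p_i^l)\). The entries of \(V^{-1}\) are coefficients of Lagrange
polynomials, whose denominators are nonzero polynomials in \(t\). So
\(\deg V^{-1}\le(k-1)D\). Since all inputs have degree \(D\),
\[
 \deg\calH^{-1}\le(2k-2-j_0)D .
\]
Replace each moment in the system by its approximation
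\eqref{eq:approximation}. The product of \(\calH^{-1}\) with the error has
degree at most \(-10kD\). The new matrix is therefore invertible, and its
inverse satisfies the same bound. In particular \(\rho\ge1\), and the new
solution \(\widetilde T\) satisfies
\begin{equation}\label{eq:close}
 \deg(\widetilde T-T^*)\le-9kD .
\end{equation}
By Cramer's rule \(\widetilde T=G(Y)/Q(Y)\). Here \(Q\) and the components of
\(G\) are forms of degree \(k\) in \(\rho\) variables, with coefficients
polynomial in \(\Xi^*\), and \(Q(Y)\ne0\).

Now assume \(\nu\le k\), and fix \(\nu\) of the coordinates \(T_l\). We seek a
nonzero polynomial \(\Phi\) in these coordinates, of degree at most \(8\nu\),
such that
\[
 Q^{8\nu}\cdot(\partial^\beta\Phi)(G/Q)=0\quad\text{identically},
 \qquad|\beta|<\nu .
\]
There are \(\binom{9\nu}\nu\ge9^\nu\) unknowns. The number of equations is at
most \(4^\nu(8k\nu+1)^\rho\le4^\nu r^\rho<9^\nu\). So \(\Phi\) exists, and its
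coefficients may be taken to be signed minors of the system, or zero. Thus
\(\Phi\) is the specialization at \(\Xi^*\) of one of finitely many
polynomials, which do not depend on the inputs. Let \(\mathscr F\) consist of
all these polynomials and their partial derivatives in \(T\) of all orders.

Since \(\Phi\) vanishes to order \(\nu\) at \(\widetilde T\), Taylor's formula
and \eqref{eq:close} give \(\deg\Phi(T^*)\le8\nu kD-9\nu kD<0\). Hence the
polynomial \(\Phi(T^*)\) is zero. Among the nonzero derivatives of \(\Phi\)
that vanish at \(T^*\), including \(\Phi\) itself, one of least degree has
nonzero gradient there.

Consider the span of the gradients of all members of \(\mathscr F\) vanishing
at \((\Xi^*,T^*)\). We have shown that it contains a nonzero vector supported
on any given \(\nu\) coordinates. It therefore projects injectively to no set
of \(k-\nu\) coordinates, and its dimension exceeds \(k-\nu\).
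\end{proof}

If \(2\rho\ell\le k\), let \(\Phi_1,\ldots,\Phi_{k-n'}\) be the polynomials
given by the lemma. Otherwise take no \(\Phi_i\), and put \(n'=k\) and
\(\Xi^*=0\). In both cases \(n'\le2\rho\ell\). Choose a maximal minor of
\((\partial\Phi_i/\partial T_l)\) whose value at \((\Xi^*,T^*)\) has the
largest degree. Let \(y_1,\ldots,y_{n'}\) be the coordinates \(T_l\) not
used in this minor. The \emph{type} of the tuple consists of \(\rho\), the
members \(\Phi_i\) of \(\mathscr F\), and the choice of \(y\). There are
finitely many types.

Regard \((y,\Phi)\) as functions of \(x\), and let \(J\) be their Jacobian
determinant. Since the inputs are distinct, \(J(\Xi^*,p)\ne0\), so
\((y,\Phi)\) are local coordinates at \(p\). Let
\(\partial_1,\ldots,\partial_{n'}\) be the coordinate fields
\(\partial/\partial y_b\), and put \(\omega=1/J\).

\begin{Lemma}\label{lem:fields}
The field \(\partial_b\) maps a polynomial in \((x,\omega)\) to a polynomial
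in \((x,\omega)\) of degree larger by at most \(17k^3\). Its coefficients are
polynomial in \(\Xi\) and depend only on the type. Moreover
\(\deg(\partial_bx_i)(p)\le kD\), and for \(G\in\CC[x,\omega]\),
\begin{equation}\label{eq:taylor}
 \sum_\beta\frac{(\partial^\beta G)(p(t))}{\beta!}
   \bigl(y(p(t+s))-y(p(t))\bigr)^\beta=G(p(t+s)).
\end{equation}
\end{Lemma}

\begin{proof}
The functions \(y\) and \(\Phi\) have degree at most \(8k^2\) in \(x\). So
\(J\) and its cofactors have degree at most \(8k^3\). Now \(\partial_bx_i\) is
\(\omega\) times a cofactor, and \(\partial_b\omega=-\omega^2\partial_bJ\).
This gives the first assertions. By Cramer's rule and the choice of the
minor, \(\deg(\partial_bT_l)(p)\le0\). Differentiating
\(x_i^k+\sum_lT_lx_i^l=0\) gives
\[
 \partial_bx_i=-\frac{\sum_{l<k}x_i^l\,\partial_bT_l}{\prod_{j\ne i}(x_i-x_j)},
\]
whose value at \(p\) has degree at most \(kD\). Finally, \eqref{eq:taylor} is
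Taylor's formula in the coordinates \((y,\Phi)\), since \(\Phi\) vanishes
along \(p\).
\end{proof}

\section{Proof of the Theorems}

In Theorems~\ref{thm:main} and~\ref{thm:equal} it suffices to treat
univariate inputs. Choose a vector with rational coordinates at which the
leading forms of all \(p_i\) and all \(p_i-p_j\) are nonzero, and restrict to
the line it spans. This preserves the degrees, the distinctness, the
coefficient field and any relation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(n=k\), \(N=5k\ell\) and \(L=36kN\ell\). Define \(f_l\) to be the
coefficient of \(s^l\) in
\[
 \sum_{i=1}^k\lambda_i\,\sigma_a\bigl(x_i+\xi_i(s)\bigr),\qquad1\le l\le N .
\]
It has coefficients in \(A=\QQ[a_1,\ldots,a_r]\), weight \(l\) in \(\xi\), and
degree at most \(r\) in the \(2k\) variables \((x,\lambda)\). The hypothesis
on \(r\) gives \(\ell\ge4\), \(1+\log N\le\ell\) and \(L<r\). Hence
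\[
 2(rL+1)^{2k}\le2r^{4k}<r^{5k}\le e^N,
\]
and \eqref{eq:count} holds. Let \(P\) be given by
Lemma~\ref{lem:auxiliary}, and define
\[
 U_{k,r}=\{a\in\calA_r: P(a;\xi,\eta)\ne0\}.
\]
This is a nonempty open set over \(\QQ\), and it places no condition on
\(a_0\).

Let \(\sigma\in U_{k,r}(K)\), and suppose that \(\sum_i\lambda_i\sigma(p_i)\)
is constant for a nonzero vector \(\lambda\). Discard the inputs with
\(\lambda_i=0\), and let \(D\) be the largest degree of those that remain. By
Lemma~\ref{lem:gap}, their leading coefficients have gap index at most
\(g\). Fill the unused positions with \(\lambda_i=p_i=0\), and pass to an
algebraic closure of \(K\).

We apply Section~\ref{sec:linearized} with \(Z=\Aff^r\), with \(b\) the point
given by \(\sigma\), and with
\[
 (x^*,\lambda^*)=(p,\lambda),\qquad\xi_i^*(s)=p_i(t+s)-p_i(t).
\]
The relation gives \eqref{eq:point} with \(H=D\). The map \(\Theta\) sends the
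direction \(a_j\) to \(-(S_j(t+s)-S_j(t))\), and the direction \(\xi_{il}\) to
\(-\lambda_is^l\sigma'(p_i(t+s))\). Hence \(\deg\Theta\le rD\). Put
\(W=g(N+2k)\le r\) and \(c=(W+k)D+N\). By Lemmas~\ref{lem:degrees}
and~\ref{lem:division}, the map \(\Theta\) admits \((rD,c)\)-division.
Proposition~\ref{prop:inequality} now gives
\[
 r\le\frac LN\,(W+k+N+2)\le36k\ell\cdot2g(5k\ell+2k)\le396\,g\,k^2\ell^2 .
\]
This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Call \((a_1,\ldots,a_r)\in\CC^r\) \emph{bad} if \(\sigma_a\) fails to separate
some tuple of at most \(k\) distinct complex inputs of equal positive degree.
The bad set is stable under the automorphisms of \(\CC\), so its Zariski
closure is defined over \(\QQ\). A relation over any field is defined over a
finitely generated subfield, which embeds in \(\CC\). It is therefore enough
to prove that the bad set is not dense.

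Suppose that it is dense. A relation has at least two nonzero terms. After
decreasing \(k\), we may assume that density comes from relations with
exactly \(k\) nonzero terms and with one fixed type. Take the closure of the
corresponding pairs \((a,\Xi^*)\) in \(\Aff^r\times\Aff^{2k\rho}\). Let
\(\calP\) be an irreducible component of it that dominates \(\Aff^r\).

Put \(n=n'+\rho\), \(N=13k\ell\) and \(L=96\rho\ell^2N\). Let
\(F=\sum_i\lambda_i\sigma_a(x_i)\), and introduce variables
\(\kappa_1,\ldots,\kappa_\rho\). Define \(f_l\) to be the coefficient of
\(s^l\) in
\begin{equation}\label{eq:reduced}
 \sum_{\beta\in\mathbb N^{n'}}\frac{\partial^\beta F}{\beta!}\,
   \xi_1(s)^{\beta_1}\cdots\xi_{n'}(s)^{\beta_{n'}}
 +\sum_{i=1}^\rho\kappa_i\,\xi_{n'+i}(s).
\end{equation}
By Lemma~\ref{lem:fields}, we may write \(f_l\) as a polynomial over
\(\OO(\calP)\) of degree at most \(r+1+17k^3N\le r^2\) in the variables
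\((x,\lambda,\omega,\kappa)\). There are at most \(4k\) of these. Since
\(n+1\le4\rho\ell\), \(1+\log N\le\ell\), \(L<r\) and \(2r^{12k}<e^N\), the
conditions \eqref{eq:count} hold. Let \(P\in\OO(\calP)[\xi,\eta]\) be given by
Lemma~\ref{lem:auxiliary}.

The pairs coming from relations are dense in \(\calP\). By generic
smoothness, we can choose such a pair \(b\) at which \(P\) does not specialize
to zero, and at which the fiber of \(\calP\to\Aff^{2k\rho}\) is smooth of
dimension at least \(r-2k\rho\). Let \(Z\) be a smooth affine neighborhood of
\(b\) in this fiber. Then \(T_bZ\) has codimension at most \(2k\rho\) in
\(\CC^r\). Let \((p,\lambda)\) be the relation at \(b\), and put
\[
 \calS_0=\Bigl\{\sum_j\tau_jS_j:\tau\in T_bZ\Bigr\}\subset\calS .
\]
The set \(\Gamma(\calS_0)\) omits at most \(2k\rho\) elements of
\(\Gamma(\calS)\).

Let \(E=14kD\lceil2N/\rho\rceil\le42kDN/\rho\). Call an interval
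\((iE,(i+1)E]\subset(0,rD]\), with \(i\) an integer, a \emph{block}. A block
is a disjoint union of windows and contains at least \(2N\) elements of
\(\Gamma(\calS)\). So at most \(2k\rho/N\le\rho\) blocks contain fewer than
\(N\) elements of \(\Gamma(\calS_0)\). Let \(Y\) be the set of right endpoints
of these blocks. Choose \(\kappa_1^*,\ldots,\kappa_\rho^*\) to be the powers
\(t^y\), \(y\in Y\), completed by zeros. Put
\[
 (x^*,\lambda^*,\omega^*)=(p,\lambda,1/J(\Xi^*,p)),\qquad
 \xi_i^*(s)=
 \begin{cases}
  y_i(p(t+s))-y_i(p(t)),&i\le n',\\
  0,&i>n'.
 \end{cases}
\]
By \eqref{eq:taylor}, the series \eqref{eq:reduced} specializes to
\(F(p(t+s))\), which is constant. Thus \eqref{eq:point} holds with \(H=kD\).

The parameter \(\Xi\) is constant on \(Z\). Formula \eqref{eq:taylor}
therefore shows that \(-\Theta\) has the following values:
\begin{alignat*}{2}
 \tau\in T_bZ&\longmapsto\sum_j\tau_j\bigl(S_j(t+s)-S_j(t)\bigr),&&\\
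 \xi_{il}&\longmapsto s^l\,(\partial_iF)(p(t+s))&\qquad&(i\le n'),\\
 \xi_{n'+i,l}&\longmapsto\kappa_i^*s^l&&(i\le\rho).
\end{alignat*}
By Lemma~\ref{lem:fields}, \(\deg\Theta\le R:=(r+k)D\). Put \(c=3E+N\). For
\(c<m\le R+N\), the interval \((m-c,m-N]\) meets \((0,rD]\) in an interval of
length at least \(2E\), and so contains a block. Lemma~\ref{lem:division},
applied to \(\calS_0\) and \(Y\), gives \((R,c)\)-division. Since
\(kD+N+1\le E\), Proposition~\ref{prop:inequality} yields
\[
 r\le\frac LN\cdot\frac{4E}D\le96\rho\ell^2\cdot\frac{168\,kN}\rho
   <3\cdot10^5\,k^2\ell^3 ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:networks}]
We follow the deduction in \cite[Section 4]{KMMM}, using
Theorem~\ref{thm:main} with \(k=2w\) and \(g=2\). If \(W\) is a subnetwork,
infinitely many weights give the same function. Indeed, we can vary the
outgoing column of a neuron with zero incoming row, vary the incoming row of
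a neuron with zero outgoing column, or transfer outgoing weight between two
neurons with the same incoming row.

Suppose that \(W\) is not a subnetwork. By induction on the layer, the
preactivations in each hidden layer are pairwise distinct nonzero
polynomials vanishing at the origin, and their compositions with \(\sigma\)
are independent. Let \(f_V=f_W\), and let \((p_i)\) and \((q_i)\) be the
preactivations of the last hidden layers of \(W\) and \(V\). There are at most
\(2w\) distinct nonzero polynomials among them, so the compositions of these
with \(\sigma\) are independent. No column of \(W_m\) is zero, so every
\(p_i\) occurs among the \(q_j\). After permuting this layer of \(V\), we have
\(q_i=p_i\) for all \(i\), and then \(V_m=W_m\). The two networks obtained by
removing the last layer have the same function. Induction on the depth
completes the proof.
\end{proof}

\begin{Remark}\label{rem:limits}
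Two questions remain open here. First, for complex inputs of unequal degrees
we obtain a nearly quadratic threshold only when the gap index in
Lemma~\ref{lem:degrees} is small. This covers, for example, monic inputs. The
proof of Lemma~\ref{lem:relations} does not extend to unequal degrees, because
the bound on \(\calH^{-1}\) fails. Second, a parameter count with linear
inputs suggests that the true threshold is close to \(3k\). We do not prove a
linear bound. Lemma~\ref{lem:auxiliary} needs jets of order greater than
\(k\), and Proposition~\ref{prop:inequality} costs a further factor \(k\), so
the present method stops at \(k^2\).
\end{Remark}

\begin{thebibliography}{KMMM26}

\bibitem[CH26]{CH}
X. Chang and Y. Hendi,
\emph{Linear independence of polynomial compositions with bounded input degree},
2026, arXiv:2610.20825.

\bibitem[Dem11]{Dem}
J.-P. Demailly,
\emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture},
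Pure Appl. Math. Q. \textbf{7} (2011), 1165--1207.

\bibitem[GG80]{GG}
M. Green and P. Griffiths,
\emph{Two applications of algebraic geometry to entire holomorphic mappings},
The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem[KHC26]{Kob}
\emph{Kobayashi hyperbolicity conjecture}, preprint, 2026, arXiv:2612.13488.

\bibitem[KMMM26]{KMMM}
K. Kohn, G. L. Marchetti, A. Massarenti and M. Mella,
\emph{Linear independence of polynomial compositions and identifiability of deep neural networks},
2026, arXiv:2608.27113.

\bibitem[NS79]{NS}
D. J. Newman and M. Slater,
\emph{Waring's problem for the ring of polynomials},
J. Number Theory \textbf{11} (1979), 477--487.

\bibitem[Rob77]{Rob}
P. Robba,
\emph{Nombre de z\'eros des fonctions exponentielles-polyn\^omes},
Groupe d'\'etude d'analyse ultram\'etrique \textbf{4} (1976--1977), exp.~9.

\bibitem[Siu15]{Siu}
Y.-T. Siu,
\emph{Hyperbolicity of generic high-degree hypersurfaces in complex projective space},
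Invent. Math. \textbf{202} (2015), 1069--1166.

\bibitem[Voi96]{Voi}
C. Voisin,
\emph{On a conjecture of Clemens on rational curves on hypersurfaces},
J. Differential Geom. \textbf{44} (1996), 200--213.

\end{thebibliography}
\end{document}
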